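\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Pro}{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\hC}{\widehat{\mathbf{C}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title[Nonproper limits of embedded minimal disks in convex domains]
{Embedded minimal disks: Nonproper limits in every convex domain other than $\RR^3$}
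\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct properly embedded minimal disks in a half-space of $\RR^3$ whose curvatures blow up at one point only and whose limit is neither smooth nor proper. Such disks therefore exist in every convex domain except $\RR^3$ itself. More generally, we prescribe any nontrivial closed subset of a line as the blow up set, with flat limit leaves through its points and spiraling disks in between. This can be done in a convex domain if and only if the domain contains no plane orthogonal to the line.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_j$ be minimal disks, properly embedded in an open convex set $U\subset\RR^3$, whose curvatures blow up somewhere in $U$. Their limits have been studied at two extremes:\\
(a) $U$ is a ball or a solid cylinder (the \emph{local case}).\\
(b) $U=\RR^3$ (the \emph{global case}).\\
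In case (b), Colding and Minicozzi proved that a subsequence converges to a foliation by parallel planes, off a curve along which the curvatures blow up (theorem 0.1 in \cite{CM2}). In case (a), they constructed in \cite{CM1} disks whose curvatures blow up at a single point and whose limit is neither smooth nor proper. We locate the border between the two cases. It turns out that every convex domain other than $\RR^3$, even a half-space, behaves like a ball.

Write $\RR^3=\CC\times\RR$ with $w=x_1+ix_2$, and let $(\rho,\theta)$ be polar coordinates on the universal cover of $\CC\setminus\{0\}$. We say that a surface \emph{spirals into} the plane $\{x_3=t\}$ if, for each small $r>0$, it contains the multi-valued graph of a function $u\ne t$ over $\{r\le\rho\le2r,\ \theta\ge0\}$ or over $\{r\le\rho\le2r,\ \theta\le0\}$, with $u\to t$ uniformly as $|\theta|\to\infty$.

\begin{Thm}\label{t:main}
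Let $U\subset\RR^3$ be open and convex, let $I=\{t\,|\,(0,t)\in U\}$, and let $K$ be a relatively closed subset of $I$ with $\emptyset\ne K\ne I$. Then $U$ contains no horizontal plane if and only if there are minimal disks $\Sigma_j$, properly embedded in $U$, with the following properties:
\begin{enumerate}
\item[(1)] $\sup_{B_r(0,t)\cap\Sigma_j}|A_{\Sigma_j}|^2\to\infty$ for all $t\in K$ and $r>0$.
\item[(2)] $\sup_j\sup_{E\cap\Sigma_j}|A_{\Sigma_j}|^2<\infty$ for all compact $E\subset U\setminus(\{0\}\times K)$.
\item[(3)] The $\Sigma_j$ converge off $\{0\}\times K$ to a minimal lamination $\cL$. For each $t\in K$, the punctured slice $U\cap\{x_3=t,\ w\ne0\}$ is a leaf of $\cL$.
\item[(4)] For each component $J$ of $\RR\setminus\overline K$ that meets $I$, $\cL$ has a leaf $\Sigma_J$ which is a disk, properly embedded in $U\cap\{x_3\in J\}$. It spirals into $\{x_3=t\}$ for each endpoint $t$ of $J$ that lies in $K$.
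\end{enumerate}
\end{Thm}

By (4), $\Sigma_J$ is not proper in $U$, and $\cL$ does not extend as a lamination across $(0,t)$ for such an endpoint $t$. The excluded case $K=I$ is realized in every $U$ by rescaled helicoids. Taking $K$ to be a point gives the exact range of validity of the example in \cite{CM1}.

\begin{Cor}\label{c:point}
Let $U\subset\RR^3$ be open and convex and let $p\in U$. There are minimal disks, properly embedded in $U$, whose curvatures blow up at $p$ and stay locally bounded in $U\setminus\{p\}$ if and only if $U\ne\RR^3$. They can then be chosen so that the limit has two nonproper leaves and a nonremovable singularity at $p$.
\end{Cor}

The example of \cite{CM1} was extended to finite sets by Dean \cite{De}, to a segment by Khan \cite{Kh}, and to an infinite cylinder by Ruffoni and Tripaldi \cite{RT}. The result closest to Theorem \ref{t:main} is due to Hoffman and White \cite{HW1}. They proved (1)--(4) for every $K$ when $U$ is a solid circular cylinder about the $x_3$-axis; see Kleene \cite{Kl} for another construction and \cite{HW2} for other rotationally symmetric domains. All of these disks contain a segment of the axis and are invariant under the rotation by $\pi$ about it. A vertical half-space has no such symmetry, and our disks contain only a curve close to the axis. The bent helicoids of Meeks and Weber \cite{MW} do converge in the complement of a line, but their limit is a foliation by half-planes. To our knowledge, the existence of a nonremovable singularity in a half-space was open.

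The existence part of Theorem \ref{t:main} comes from surfaces that fill all of space except an arbitrarily thin tube.

\begin{Thm}\label{t:tube}
Let $T\subset\RR^3$ be an open set which contains a continuous curve $\{(a(t),t)\,|\,t\in\RR\}$ and whose closure misses the $x_3$-axis. Set $U=\RR^3\setminus\overline T$ and let $K\subset\RR$ be closed and nonempty. There are minimal surfaces $M_j$ of genus zero, properly embedded in $U$, which satisfy {\rm(1)} and {\rm(2)} and converge off $\{0\}\times K$ to a lamination consisting of:
\begin{itemize}
\item the punctured slices $U\cap\{x_3=t,\ w\ne0\}$ for $t\in K$;
\item for each component $J$ of $\RR\setminus K$, a minimal surface $M_J$, properly embedded in $U\cap\{x_3\in J\}$, which spirals into the planes bounding $\{x_3\in J\}$.
\end{itemize}
\end{Thm}

This also gives disks in nonconvex domains, such as the complement of a thin neighborhood of a half-plane.

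\begin{Cor}\label{c:cyl}
Let $D\subset\CC$ be a simply connected domain with $0\in D$ and $\overline D\ne\CC$. For each closed nonempty $K\subset\RR$, there are minimal disks, properly embedded in $U=D\times\RR$, which satisfy {\rm(1)--(4)} and whose limit has no other leaves.
\end{Cor}

The other half of Theorem \ref{t:main} is the following obstruction. Colding and Minicozzi ruled out such spiraling in the global case by a flux argument (\cite{CM3} and section I.1 of \cite{CM2}). The point here is that a slab is enough.

\begin{Thm}\label{t:slab}
Let $\Sigma_j$ be minimal disks, properly embedded in $U=\CC\times I$, where $I\ni0$ is an open interval. Suppose that, off a closed subset of the $x_3$-axis, they have locally bounded curvatures and converge to a lamination with $\{x_3=0,\ w\ne0\}$ as a leaf. If a leaf $L$ is a disk, properly embedded in $U\cap\{0<x_3<t\}$ for some $t\in(0,\infty]$, then $L$ does not spiral into $\{x_3=0\}$.
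\end{Thm}

We leave two questions open. The first is which sets $K$ occur in a horizontal slab or half-space if the leaves through $K$ are allowed to be curved. The second is whether Corollary \ref{c:cyl} holds for dense domains $D\ne\CC$.

Our model is not the helicoid but Riemann's minimal example, close to its degeneration into two oppositely oriented helicoids; see \cite{MP}, and \cite{TW} for such limits in general. We put one helicoid along the axis, hide the other in $T$, and let the pitch vary slowly, as in \cite{CM1} and \cite{Kl}. The horizontal slices are then close to circles through $0$ and $a(t)$, and the sheets extend to infinity as planar ends.

\vskip2mm
Below, $B_r(p)$ is a ball in $\RR^3$, $D_r\subset\CC$ is the disk of radius $r$ about $0$, $\hC=\CC\cup\{\infty\}$, and $A_\Sigma$ is the second fundamental form of $\Sigma$. Convergence to a lamination is in the sense of appendix B of \cite{CM2}; in particular, it is smooth along the leaves.

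\section{Preliminaries on the Weierstrass representation}

We use the Weierstrass representation (see \cite{Os}) in spinor form. Let $W,V,Z$ be meromorphic functions of $z=x+iy$ with
\begin{equation}\label{e:spin}
(W_z,V_z,Z_z)=\lambda\left(-\tfrac i2\,p^2,\,-\tfrac i2\,q^2,\,pq\right)
\end{equation}
for meromorphic $\lambda,p,q$. Then $4W_zV_z+Z_z^2=0$. Hence, away from the poles,
\begin{equation}\label{e:ws}
X=\cR(W,V,Z):=\left(W+\overline V,\ \re Z\right)
\end{equation}
is a branched conformal minimal immersion. Its Gauss map is $ip/q$, so the tangent plane is vertical exactly where $|p|=|q|$. For example, a constant $\lambda>0$ and $p=1/q=e^{-iz/2}$ give $W=\frac\lambda2e^{-iz}$, $V=-\frac\lambda2e^{iz}$ and the helicoid $X=(\lambda\sinh y\,e^{-ix},\lambda x)$.

The next lemma turns a Lipschitz scale function into a holomorphic one. Let $G(v)=\pi^{-1/2}e^{-v^2}$ and write $(G*f)(v)=\int_\RR G(v-r)f(r)\,dr$ for $v\in\CC$.

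\begin{Lem}\label{l:slow}
There is $\kappa\in(0,1/2)$ with the following property. If $d:\RR\to(0,1]$ is $\kappa$-Lipschitz, then there is an entire function $\tau$, restricting to an increasing diffeomorphism of $\RR$, whose derivative $\delta=\tau'$ satisfies
\begin{equation}\label{e:slow}
\left|\frac{\delta(v)}{d(\tau(s))}-1\right|\le\frac1{10}\,,\qquad\delta(r)\le2e^{|r-s|}\,\delta(s)
\end{equation}
for all $r,s\in\RR$ and $|v-s|\le3$.
\end{Lem}

\begin{proof}
The solution of $\tau_0'=d(\tau_0)$, $\tau_0(0)=0$, is a diffeomorphism of $\RR$, and $\log\tau_0'$ is $\kappa$-Lipschitz. Set $\tau=G*\tau_0$. Since $G*1=1$, for $|v-s|\le3$ we have
\[
\left|\frac{\delta(v)}{\tau_0'(s)}-1\right|\le\int_\RR|G(v-r)|\,(e^{\kappa|r-s|}-1)\,dr=O(\kappa)\,.
\]
Similarly $|\tau(s)-\tau_0(s)|=O(\tau_0'(s))$. Thus $\tau(\RR)=\RR$ and $d(\tau(s))/\tau_0'(s)=1+O(\kappa)$. The implied constants are absolute, so \eqref{e:slow} holds for small $\kappa$.
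\end{proof}

\section{The proof of Theorem \ref{t:tube}}\label{s:tube}

Fix a real analytic function $a:\RR\to\CC\setminus\{0\}$ and define a diffeomorphism of $\hC\times\RR$ by
\begin{equation}\label{e:Phi}
\Phi(\xi,t)=\left(\frac{\xi}{1+\xi/a(t)}\,,\ t\right).
\end{equation}
It fixes the $x_3$-axis pointwise, with $D\Phi=\Id$ there, and it maps $(\infty,t)$ to $(a(t),t)$ and $(-a(t),t)$ to $(\infty,t)$. A function $\vartheta$ determines a ruled surface
\[
\cH_\vartheta=\{(r\,e^{-i\vartheta(t)},t)\,|\,r,t\in\RR\}\,.
\]
We will perturb $\Phi(\cH_\vartheta)$ to a minimal surface by a homeomorphism of the ambient space, so that embeddedness is automatic.

\begin{Pro}\label{p:main}
Given $a$, a smooth $R:\RR\to[1,\infty)$ and a continuous $\varepsilon:\RR\to(0,1/20]$, there is a $\kappa$-Lipschitz $d_0:\RR\to(0,1]$ with the following property. For every $\kappa$-Lipschitz $d$ with $0<d\le d_0$, there are a smooth function $\vartheta$ and a bi-Lipschitz homeomorphism $F$ of $\RR^3$, smooth off the $x_3$-axis, such that:
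\begin{enumerate}
\item[(i)] $\frac12d^{-3}\le\vartheta'\le2d^{-3}$ and $|\vartheta''|\le C_0\,d^{-4}$ for an absolute constant $C_0$.
\item[(ii)] $|F(\xi,t)-(\xi,t)|\le\varepsilon(t)\,d(t)$ and $|DF(\xi,t)-\Id|\le\varepsilon(t)$.
\item[(iii)] $\RR^3\cap\Phi F(\cH_\vartheta\cap\{|\xi|<R(t)\})$ is a smooth embedded minimal surface. Its tangent plane is vertical only along one curve.
\end{enumerate}
\end{Pro}

The proof has three steps.

\noindent(A) We write down Weierstrass data without periods that depend on two free functions $b$ and $c$; see Lemma \ref{l:data}.

\noindent(B) Without a symmetry, the image of the real axis drifts away from the $x_3$-axis. We choose $b$ and $c$ to cancel the drift; see Lemma \ref{l:core}.

\noindent(C) We shift the phase in the data. The resulting surfaces sweep out a region, as the rotated disks do in \cite{HW1}, and this defines $F$; see Lemma \ref{l:sweep}.

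\vskip2mm
Let $\tau$ and $\delta$ be given by Lemma \ref{l:slow}, and set
\[
\lambda(v)=\delta(v)^3\,,\qquad k(v)=1/a(\tau(v))\,.
\]
All estimates are made near a point $s\in\RR$, and in error terms $\delta$ and $\lambda$ stand for $\delta(s)$ and $\lambda(s)$. Constants $C$, including implied ones, may depend on $a$ and $R$ and, in a locally bounded way, on the height $\tau(s)$. They never depend on $d$. We will need finitely many inequalities of the form $C\delta^\beta\le\varepsilon(\tau(s))$ with $\beta>0$. These hold once $d_0$ is small, since a positive continuous function has a positive $\kappa$-Lipschitz minorant. In particular, we may assume that $k$ is holomorphic and $O(1)$ for $|v-s|<3$. By the Cauchy estimates, $k'=O(1)$ and $\delta'=O(\delta)$ for $|v-s|<2$.

The data will be meromorphic functions of a slow variable $v$ and a phase $\phi$, defined on the sets
\[
\cO_s=\{(v,\phi)\in\CC^2\,|\ |v-s|<2,\ m<10R(\tau(s))\}\,,\qquad m=\lambda(s)\cosh(\im\phi)\,.
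\]
For functions with period $2\pi$ in $\phi$, define commuting operators
\[
\cD=\partial_\phi+\delta(v)^2\,\partial_v\,,\qquad f^\dagger(v,\phi)=\overline{f(\bar v,\bar\phi+\pi)}\,.
\]
Note that $\tau,\delta,\lambda$ are fixed by $\dagger$. Set
\begin{align*}
\zeta&=\tfrac12\lambda(v)e^{-i\phi}\,,&P&=1+k\zeta\,,&W_0&=\zeta/P\,,\\
\eta&=\zeta^\dagger=-\tfrac12\lambda(v)e^{i\phi}\,,&Q&=P^\dagger=1+k^\dagger\eta\,,&V_0&=W_0^\dagger=\eta/Q\,.
\end{align*}
On $\cO_s$ we have $|\zeta|+|\eta|\le2m\le C$ and $\zeta\eta=-\lambda(v)^2/4$. Differentiating gives
\begin{equation}\label{e:DW}
\cD W_0=-i\,\zeta\,\frac{N^2}{P^2}\,,\qquad N=\left(1+3i\delta\delta'-i\delta^2k'\zeta\right)^{1/2}=1+O(\delta^2)\,.
\end{equation}

Let $b(v)$ and $c(v)$ be holomorphic for $|\im v|<2$, with $c$ real on $\RR$ and
\begin{equation}\label{e:bc}
|b(v)|+|c(v)|\le C\delta^{3/2}\quad\text{for }|v-s|<2\,.
\end{equation}
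With $\nu=1-kk^\dagger\zeta\eta=1+O(\lambda^2)$, set
\begin{gather}
\cA=\frac NP+P\cA_1\,,\qquad\cA_1=\frac{Nk^\dagger\eta}{\nu^2}+cQ\,,\qquad\cB=bPQ\,,\label{e:AB}\\
p=e^{-i\phi/2}\cA+e^{i\phi/2}\cB\,,\qquad q=e^{i\phi/2}\cA^\dagger-e^{-i\phi/2}\cB^\dagger\,.\label{e:pq}
\end{gather}
The right side $Y=(Y_1,Y_2,Y_3)$ of \eqref{e:spin} is then
\begin{equation}\label{e:Y}
\begin{aligned}
Y_1&=-i\left(\zeta\cA^2+\lambda\cA\cB-\eta\cB^2\right),\qquad Y_2=Y_1^\dagger\,,\\
Y_3&=\lambda\left(\cA\cA^\dagger-\cB\cB^\dagger\right)-2\left(\zeta\cA\cB^\dagger+\eta\cA^\dagger\cB\right)=Y_3^\dagger\,.
\end{aligned}
\end{equation}

\begin{Lem}\label{l:data}
The triple $\cE=Y-\cD(W_0,V_0,\tau)$ is holomorphic on $\cO_s$, and
\begin{equation}\label{e:E}
|\cE|\le C\delta^{3/2}m\,.
\end{equation}
When $v=s$ and $\phi$ is real,
\begin{equation}\label{e:real}
\cR Y=\lambda\left[(0,1)+(-2ib,2c)+O(\delta^2)\right].
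\end{equation}
\end{Lem}

\begin{proof}
By \eqref{e:DW}, \eqref{e:AB} and \eqref{e:Y},
\[
i\,\cE_1=\zeta\cA_1(2N+P^2\cA_1)+\lambda bQ(N+P^2\cA_1)-\eta b^2P^2Q^2\,.
\]
This has no poles. Since $\cA_1=O(1)$, $\zeta\eta=O(\lambda^2)$ and $\lambda\le m$, it is $O(\delta^{3/2}m)$. The same holds for $\cE_2=\cE_1^\dagger$.

Next apply the identity $(1-\alpha\beta)^2+\beta(1+\alpha)^2=(1+\beta)(1+\alpha^2\beta)$ to $\alpha=k\zeta$ and $\beta=k^\dagger\eta$. It gives
\begin{equation}\label{e:A2}
\cA=\frac QP\,(N_1+cP^2)\,,\qquad N_1=\frac{N\,(1+k^2k^\dagger\zeta^2\eta)}{\nu^2}=1+O(\delta^2)\,.
\end{equation}
Therefore
\begin{align*}
\cA\cA^\dagger&=(N_1+cP^2)(N_1^\dagger+cQ^2)=1+O(\delta^{3/2})\,,\\
\cA\cB^\dagger&=b^\dagger Q^2(N_1+cP^2)=O(\delta^{3/2})
\end{align*}
have no poles. As $\cD\tau=\lambda$, this proves the claim for $\cE_3$.

When $v=s$ and $\phi$ is real, we have $\bar\eta=-\zeta=O(\lambda)$. Up to $O(\delta^2)$, both $\cA$ and $\cA^\dagger$ equal $1+c$, while $\cB=b$ and $\cB^\dagger=\bar b$. So, up to $O(\lambda\delta^2)$,
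\begin{gather*}
Y_1=-i\,(\zeta(1+2c)+\lambda b)\,,\qquad\overline{Y_2}=-i\,(-\zeta(1+2c)+\lambda b)\,,\\
Y_3=\lambda(1+2c)-2(\zeta\bar b-\bar\zeta b)\,.
\end{gather*}
This gives \eqref{e:real}.
\end{proof}

We now tie $v$ to $\phi$. Let $h(v)=\int_0^v\delta^{-2}$, which restricts to a diffeomorphism of $\RR$, and set
\[
\Omega=\{h(s)+iy\,|\ s\in\RR,\ |\lambda(s)\sinh y|<2R(\tau(s))\}\,.
\]
This domain is simply connected, and on it $|y|\le\log(C/\lambda)$. Define $v(s,y)$ by $\partial_yv=i\delta(v)^2$ and $v(s,0)=s$. Then $h(v(s,y))=h(s)+iy$, so $v$ is a holomorphic function of $z=h(s)+iy\in\Omega$. Moreover
\begin{equation}\label{e:v}
|v-s|\le2\delta^2|y|\le C\delta^{3/2}\,,\qquad\partial_sv=\frac{\delta(v)^2}{\delta(s)^2}=1+O(\delta^{3/2})\,.
\end{equation}
Substituting $(v,\phi)=(v(z),z)$ turns $\cD$ into $d/dz$. By Lemma \ref{l:data},
\[
(W,V,Z)=(W_0,V_0,\tau)+\int\cE\,dz
\]
is single-valued on $\Omega$ and satisfies \eqref{e:spin}. Let $X$ be given by \eqref{e:ws}, and set $\Gamma(s)=X(h(s))$.

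\begin{Lem}\label{l:core}
The functions $b,c$ and the constants of integration can be chosen so that \eqref{e:bc} holds and
\begin{equation}\label{e:core}
|\Gamma-(0,\tau)|+|\Gamma'-(0,\tau')|\le C\delta^{5/2}\quad\text{on }\RR\,.
\end{equation}
\end{Lem}

\begin{proof}
Let $\mathcal K$ be the set of continuous $\psi=(\psi_1,\psi_2):\RR\to\CC\times\RR$ with $|\psi|\le\delta^{5/2}$. For $\psi\in\mathcal K$, define $b$ and $c$ by
\[
(-2ib,2c)=-\delta(v)^{-1}\,(G*\psi_1,\,G*\psi_2)\,.
\]
By \eqref{e:slow}, they satisfy \eqref{e:bc} with an absolute constant. Since $\Gamma'(s)=\delta^{-2}\,\cR Y(s,h(s))$, \eqref{e:real} gives
\[
\Gamma'=(0,\tau')-G*\psi+\cT\psi\,,\qquad|\cT\psi|\le C\delta^3\le\delta^{5/2}\,.
\]
Thus $\cT$ maps the closed convex set $\mathcal K$ to itself. It is continuous for locally uniform convergence. Its image is relatively compact, because the derivatives of $\cT\psi$ are locally bounded independently of $\psi$. The Schauder--Tychonoff theorem gives $\psi$ with $\cT\psi=\psi$, and then $\Gamma'-(0,\tau')=\psi-G*\psi$.

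The function $\Lambda(r)=\mathbf 1_{\{r>0\}}-\int_{-\infty}^rG$ satisfies $|\Lambda(r)|\le e^{-r^2}$, and $\Lambda*\psi$ is a primitive of $\psi-G*\psi$. Translate $X$ so that $\Gamma-(0,\tau)=\Lambda*\psi$. Now \eqref{e:core} follows from \eqref{e:slow}.
\end{proof}

\begin{Lem}\label{l:sweep}
There is a continuous map $F_0:\{|\xi|<2R(t)\}\to\RR^3$, smooth for $\xi\ne0$, such that
\begin{equation}\label{e:F0}
X(h(s)+iy)=\Phi F_0\left(\lambda(s)\sinh y\ e^{-ih(s)},\,\tau(s)\right)
\end{equation}
and such that, at height $t=\tau(s)$,
\begin{equation}\label{e:F0est}
|F_0-\id|\le C\delta^{3/2}\,,\qquad|DF_0-\Id|\le C\delta^{1/2}\,.
\end{equation}
\end{Lem}

\begin{proof}
For $\theta\in\RR$ and $h(s)+iy\in\Omega$, define $\Psi=(\Psi_w,\Psi_3)\in\hC\times\RR$ by
\begin{equation}\label{e:Psi}
\Psi(s,y,\theta)=\Gamma(s)+\cR\left(\Big[(W_0,V_0,\tau)\Big]_{y'=0}^{y'=y}+i\int_0^y\cE\,dy'\right),
\end{equation}
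where all functions are evaluated at $(v(s,y'),\theta+iy')$. Then $X(h(s)+iy)=\Psi(s,y,h(s))$.

Replacing $(y',\theta)$ by $(-y',\theta+\pi)$ replaces $(v,\phi)$ by $(\bar v,\bar\phi+\pi)$. This conjugates the triples $(W_0,V_0,\tau)$ and $i\,\cE\,dy'$ and interchanges their first two entries, which does not change $\cR$. Hence $\Psi(s,-y,\theta+\pi)=\Psi(s,y,\theta)$. Also $\Psi(s,0,\theta)=\Gamma(s)$. It follows that $\Psi$ is a function of $s$ and
\[
\xi=\lambda(s)\sinh y\ e^{-i\theta}\,,
\]
and it is enough to consider $y\ge0$. Here $m=\lambda(s)\cosh y\le3R(\tau(s))$.

Write $f=O_1(\mu)$ if $|f|+|\partial_sf|+|\partial_\theta f|\le C\mu$, the derivatives being taken in the coordinates $(s,y,\theta)$. Changing $\phi$ by at most $1$ changes $m$ by at most the factor $e$. So the Cauchy estimates on $\cO_s$ and \eqref{e:v} give
\begin{gather*}
\cE=O_1(\delta^{3/2}m)\,,\qquad N,\,N^\dagger=1+O_1(\delta^2)\,,\qquad P=1+O_1(m)\,,\\
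\lambda(v)=\lambda(s)\,(1+O_1(\delta^{3/2}))\,,\qquad k(v)=k(s)+O_1(\delta^{3/2})\,.
\end{gather*}
In particular, $\zeta-\bar\eta=\partial_y\xi+O_1(\delta^{3/2}m)$. Since $y\ge0$, we also have $\eta=O_1(\lambda)$ and $Q=1+O_1(\lambda)$. Differentiating \eqref{e:Psi} and using \eqref{e:DW}, we get
\begin{align}
\partial_y\Psi_3&=\re\,(i\lambda(v)+i\,\cE_3)=O_1(\delta^{3/2}m)\,,\label{e:dy3}\\
P^2\,\partial_y\Psi_w&=\zeta N^2-P^2\,\overline{\eta\,(N^\dagger/Q)^2}+O_1(\delta^{3/2}m)=\partial_y\xi+O_1(\delta^{3/2}m)\,.\label{e:dyw}
\end{align}

To remove the poles, set $\omega=\Psi_w/(1-k(s)\Psi_w)$. We have $\int_0^ym\,dy'=|\xi|\le C$. So \eqref{e:core} and \eqref{e:Psi} give $\Psi_w=\zeta/P+\varrho$ with $\varrho=O_1(\delta^{3/2})$. Therefore
\[
\Theta:=P\,(1-k(s)\Psi_w)=1+(k(v)-k(s))\,\zeta-k(s)P\varrho=1+O_1(\delta^{3/2})\,.
\]
Thus $\omega=(\zeta+P\varrho)/\Theta$ is finite and smooth, also where $P=0$. By \eqref{e:dyw},
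\begin{equation}\label{e:dyo}
\partial_y\omega=\Theta^{-2}P^2\,\partial_y\Psi_w=\partial_y\xi+O_1(\delta^{3/2}m)\,.
\end{equation}

Let $f=(\omega-\xi,\,\Psi_3-\tau(s))$. By \eqref{e:dy3} and \eqref{e:dyo}, $\partial_yf=O_1(\delta^{3/2}m)$. At $y=0$, $f$ is independent of $\theta$ and is $O_1(\delta^{5/2})$ by \eqref{e:core}. Integrating in $y$ gives
\[
|f|+|\partial_sf|\le C\delta^{3/2}\,,\qquad|\partial_\theta f|\le C\delta^{3/2}|\xi|\,.
\]
Now pass to the coordinates $(\xi,t)$ with $t=\tau(s)$. The radial, angular and vertical derivatives are
\[
m^{-1}\partial_y\,,\qquad-|\xi|^{-1}\partial_\theta\,,\qquad\delta^{-1}\left(\partial_s-3(\delta'/\delta)\tanh y\ \partial_y\right).
\]
Hence $|Df|\le C\delta^{1/2}$ in these coordinates. Finally, $1/\Psi_w=1/\omega+1/a(t)$ gives
\[
F_0:=\Phi^{-1}\Psi=\left(\frac{\omega}{1+\omega\,\big(1/a(t)-1/a(\Psi_3)\big)}\,,\ \Psi_3\right).
\]
The bounds on $f$ and $Df$ give \eqref{e:F0est}.
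\end{proof}

\begin{proof}
(of Proposition \ref{p:main}). Set $\vartheta=h\circ\tau^{-1}$. Then $\vartheta'=\delta^{-3}$ and $\vartheta''=-3\delta'\delta^{-5}$, which gives (i).

Let $\chi$ be a cutoff function depending only on $R$, equal to $1$ for $|\xi|\le R(t)$ and supported in $\{|\xi|<2R(t)\}$. Set $F=\id+\chi\,(F_0-\id)$. By \eqref{e:F0est}, (ii) holds if $d_0$ is small. Thus $F-\id$ is a contraction of $\RR^3$, and $F$ is a bi-Lipschitz homeomorphism.

By \eqref{e:F0}, the set in (iii) is parametrized by $X$. Moreover, $X$ is the composition of $\Phi F$ with a regular embedding onto $\cH_\vartheta\cap\{|\xi|<R(t)\}$. So $X$ is an embedding without branch points.

It remains to find the vertical tangent planes. For $y\ge-2$, \eqref{e:A2} gives $P\cA=1+O(\delta^{3/2})$ and $P\cA^\dagger=P^2(1+O(\delta^{3/2}))$. Also $e^{iz}(P^2-1)=O(\lambda)$. Hence $q/p=e^{iz}+O(\delta^{3/2})$ there. In the same way, $p/q=e^{-iz}+O(\delta^{3/2})$ for $y\le2$. By the Cauchy estimates, $\{|p|=|q|\}$ is a single curve, a graph over the real axis.
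\end{proof}

\begin{proof}
(of Theorem \ref{t:tube}). By Whitney's approximation theorem \cite{Wh}, we may assume that $a$ is real analytic. Choose $R$ so large that $\Phi$ maps every point within distance $1$ of $\{|\xi|\ge R(t)\}$ into $T$. Fix any $\varepsilon$ and let $d_0$ be given by Proposition \ref{p:main}. Let $d$ be any $\kappa$-Lipschitz function with $0\le d\le d_0$ and zero set $K$, for instance $\min\{d_0,\kappa\dist(\cdot,K)\}$.

Apply the proposition to $d_j=\max\{d,d_0/j\}$ to get $\vartheta_j$ and $F_j$, and set
\[
\cH_j=\cH_{\vartheta_j}\,,\qquad M_j=U\cap\Phi F_j(\cH_j)\,.
\]
By the choice of $R$, $M_j$ is a minimal surface, properly embedded in $U$. It has genus zero because $\cH_j$ is homeomorphic to $\RR^2$.

By (i) and (ii), we can pass to a subsequence so that $F_j\to F$ locally uniformly and $\vartheta_j\to\vartheta$ modulo $2\pi$ in $C^1_{loc}(\RR\setminus K)$. The map $F$ is a bi-Lipschitz homeomorphism satisfying (ii) almost everywhere. Since $d\le\kappa\dist(\cdot,K)$, it is the identity on $\CC\times K$, and it preserves $\CC\times J$ for each component $J$ of $\RR\setminus K$.

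By (i), $|\vartheta|\to\infty$ at each finite endpoint of $J$. Also, for $t\in K$, $\vartheta_j$ increases by $2\pi$ on intervals that shrink to $t$. Write $\cH_J$ for the ruled surface of $\vartheta|_J$. Then $\cH_j$ converges as a closed set to $(\CC\times K)\cup\bigcup_J\cH_J$, and so $M_j$ converges to
\begin{equation}\label{e:limit}
\big(U\cap(\CC\times K)\big)\cup\bigcup_JM_J\,,\qquad M_J=U\cap\Phi F(\cH_J)\,.
\end{equation}

To get (1), let $t\in K$. For $t'$ near $t$ and $j$ large, (ii) shows that the tangent plane of $M_j$ at $\Phi F_j(0,t')$ is within angle $1/4$ of the vertical plane containing $e^{-i\vartheta_j(t')}$. So it turns through an angle of at least $1$ along arcs that converge to $(0,t)$ and whose lengths tend to zero.

To get (2), let $o\in U\setminus(\{0\}\times K)$ and set $o'=F^{-1}\Phi^{-1}(o)$, so $o'\notin\{0\}\times K$. In a small fixed ball about $o'$, and for large $j$, the tangent planes of $\cH_j$ are all close to one plane. If $x_3(o')\notin K$, this follows from the $C^1$ convergence of $\vartheta_j$. Otherwise $o'$ is off the axis, and it follows since $\cH_j$ has slope $1/(|\xi|\vartheta_j')\le2d_j^3/|\xi|$. By (ii), some line then makes a definite angle with all tangent planes of $M_j$ near $o$. So each point of $M_j$ near $o$ is the center of a graph in $M_j$ of definite size. Heinz's estimate (11.7 in \cite{Os}) gives (2).

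By (2), a subsequence converges off $\{0\}\times K$ to a minimal lamination, whose support is given by \eqref{e:limit}. Near a point $(\xi,t)$ with $\xi\ne0$ and $t\in K$, the sheets of $\cH_j$ become horizontal, so the punctured slices are unions of leaves. Each $M_J$ is a topological surface, closed in $U\cap\{x_3\in J\}$. It is therefore a smooth minimal surface, properly embedded there.

Finally, let $t$ be an endpoint of $J$. The map $\Phi F$ fixes $(0,t)$, and near this point $\Phi F-\id$ has Lipschitz constant at most $1/10$. For small $r$, $\cH_J$ contains two infinite-valued graphs over $\{r/2\le\rho\le4r\}$ whose heights tend to $t$ and whose gradients tend to zero. Their images contain infinite-valued graphs over $\{r\le\rho\le2r\}$. Hence $M_J$ spirals into $\{x_3=t\}$.
\end{proof}

\section{The proof of Theorem \ref{t:slab}}

We use two results of Colding and Minicozzi.

\noindent\emph{The one-sided curvature estimate} (theorem 0.2 in \cite{CM2}). There is $\epsilon_1\in(0,1/2)$ such that if $\Sigma\subset B_{2r_0}(0)\cap\{x_3>0\}$ is an embedded minimal disk with $\partial\Sigma\subset\partial B_{2r_0}(0)$, then $|A_\Sigma|^2\le r_0^{-2}$ on each component of $B_{r_0}(0)\cap\Sigma$ that meets $B_{\epsilon_1r_0}(0)$.

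\noindent\emph{The weak chord arc bound} (proposition 1.1 in \cite{CM4}). There is $\epsilon_2\in(0,1)$ such that if $\Sigma$ is an embedded minimal disk and the intrinsic ball of radius $1$ about $p$ lies in $\Sigma\setminus\partial\Sigma$, then the component of $B_{\epsilon_2}(p)\cap\Sigma$ containing $p$ lies in the intrinsic ball of radius $1/2$ about $p$.

The idea is that $x_3$ would be a bounded harmonic function on a sheet of $L$ with different limits on its two sides. Its conjugate would then be unbounded along the spiral, contrary to the chord arc bound.

\begin{proof}
(of Theorem \ref{t:slab}). Suppose that $L$ spirals into $\{x_3=0\}$. After scaling, $[-2,2]\subset I$. After a reflection, $L$ contains a curve
\[
\sigma(\theta)=(re^{i\theta},u_0(\theta))\,,\qquad\theta\ge0\,,
\]
with $r<\epsilon_2/3$, $u_0>0$ and $u_0\to0$.

\emph{Step 1. There are $b_0\in(0,\min\{r,t\})$ and $r_1>0$ such that each point of $L\cap\{|w|\ge r,\ x_3\le b_0\}$ is the center of a graph in $L$, with gradient at most $1$, over a horizontal disk of radius $r_1$.}

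Let $p=(w_0,t_0)\in L$ with $|w_0|\ge r$ and $t_0<\epsilon_1r/8$, and choose $p_j\in\Sigma_j$ converging to $p$. For large $j$, $\Sigma_j$ contains a graph over $\{|w-w_0|<2r/3\}$, and these graphs converge to the plane $\{x_3=0\}$. Choose points $q_j\to(w_0,0)$ lower than the whole graph. The component of $B_{r/2}(q_j)\cap\Sigma_j$ containing $p_j$ is a disk, by the convex hull property. It lies above the graph, and hence above $q_j$.

The one-sided curvature estimate now gives $|A_L|\le4/r$ on the intrinsic ball of radius $r/8$ about $p$. Since this ball lies in $\{x_3>0\}$, its tangent plane at $p$ is nearly horizontal when $t_0/r$ is small. This proves the claim. Discarding the first turns of $\sigma$, we may assume that $u_0<b_0$.

\emph{Step 2. Let $x_3^*$ be the harmonic conjugate of $x_3$ on the disk $L$ with $x_3^*(\sigma(0))=0$. Then $|x_3^*|\le1/2$ on $\sigma$.}

Each compact arc $\sigma|_{[0,\theta]}$ lies in $B_{3r}(\sigma(0))$ and is a smooth limit of arcs in $\Sigma_j$. By the weak chord arc bound, the endpoints of these arcs are at intrinsic distance at most $1/2$ in $\Sigma_j$. The conjugate of $x_3$ on the disk $\Sigma_j$ is single-valued and has gradient at most $1$. So it changes by at most $1/2$ along the arcs. Now let $j\to\infty$.

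\emph{Step 3. The sheet of $L$ outside $\sigma$.}

Write $w=re^\varsigma$ with $\varsigma$ in the half-plane $H=\{\re\varsigma>0\}$. Let $S$ be the component of the preimage of $L$ in $H\times(0,b_0)$ that is adjacent to the curve $(i\theta,u_0(\theta))$. It is a connected, properly embedded surface, so it separates $H\times(0,b_0)$ into two components. By Step 1 it is transverse to the vertical lines, and its upper side always faces the same component. So no vertical line meets $S$ twice (cf.\ \cite{MR}). Thus $S$ is the graph of a function $u$ over an open subset of $H$. By Step 1 again, $u\to b_0$ at the boundary points of this subset in $H$.

Set $b=\min_{[0,2\pi]}u_0$. We claim that
\begin{equation}\label{e:neg}
\liminf_{\varsigma\to i\theta}u\ge b\quad\text{for all }\theta<0\,.
\end{equation}
If not, then Step 1 gives a point of $L$ over $re^{i\theta}$, adjacent to $S$ at $i\theta$, with height less than $b$. Choose $n\ge1$ with $\theta+2\pi n\in[0,2\pi]$, and lift the circle $\{|w|=r\}$ to a curve $(re^{i\theta'},u_1(\theta'))$ in $L$ starting at this point. Since $L$ is embedded, $u_1(\theta')<u_0(\theta'+2\pi n)<b_0$ as long as $u_1$ is defined. Hence $u_1$ is defined for all $\theta'\ge\theta$, and the curve stays adjacent to $S$. As $S$ is a graph, $u_1=u_0$ on $[0,\infty)$. So $u_0(\theta')<u_0(\theta'+2\pi n)$ for all $\theta'\ge0$. This is impossible since $0<u_0\to0$.

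\emph{Step 4. The contradiction.}

Let $\omega$ be the harmonic measure of $\{\re z=0,\ |\im z|>1\}$ in the strip $\{0<\re z<b\}$. Then $\omega\le1-\re z/b$, and $\omega\ge2c_0$ on the line $\{\re z=b/2\}$ for some $c_0>0$. Define $\varphi$ on $H$ by
\[
\varphi=\max\{\omega(x_3+ix_3^*)-c_0,\,0\}\quad\text{where }u<b\,,
\]
and $\varphi=0$ elsewhere. It vanishes where $u\ge(1-c_0)b$, so it is locally Lipschitz on $H$ and subharmonic on $S$. It vanishes near $i\theta$ for $\theta<0$ by \eqref{e:neg}, and for large $\theta>0$ by Step 2.

Let $\chi$ be a Lipschitz function of $|\varsigma|$ which vanishes on a large fixed half-disk and near infinity. Then $\chi\varphi$ has compact support in $S$, and subharmonicity gives
\[
\int_S\chi^2|\nabla\varphi|^2\le4\int_S\varphi^2|\nabla\chi|^2\le4\int_S|\nabla\chi|^2\,.
\]
By Step 1 and conformal invariance, Dirichlet integrals on $S$ are comparable to those in the variable $\varsigma$. Taking linear cutoffs on dyadic annuli, we see that $\varphi$ has finite Dirichlet integral on $H\cap\{|\varsigma|>\varrho_0\}$ for some $\varrho_0$.

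On the other hand, follow a large half-circle $H\cap\{|\varsigma|=\varrho\}$ starting from $i\varrho$. At first $\varphi=0$ and $u<b/2$. By Step 3, $u$ later takes the value $b/2$, and there $\varphi\ge c_0$. By the Cauchy--Schwarz inequality, the integral of $|\nabla\varphi|^2$ over the half-circle is at least $c_0^2/(\pi\varrho)$. This is not integrable in $\varrho$, a contradiction.
\end{proof}

\section{The proof of Theorem \ref{t:main}}

What remains is to cut disks out of the surfaces $M_j$. We keep the notation from the proof of Theorem \ref{t:tube}, where $\varepsilon$ and $d$ were left free.

\begin{proof}
(of Theorem \ref{t:main}). Suppose first that $U$ contains a horizontal plane. By convexity, $U=\CC\times I$. Since $\emptyset\ne K\ne I$, some interval $J$ in (4) has an endpoint in $K$. After a translation and a reflection, (2)--(4) contradict Theorem \ref{t:slab}.

Suppose now that $U$ contains no horizontal plane. Since $U$ is the intersection of the open half-spaces containing it, one of these has a nonhorizontal boundary. After a rotation about the $x_3$-axis, $U\subset\{x_1<\gamma(1+|x_3|)\}$ for some $\gamma\ge1$. Set
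\[
a(t)=4\gamma(1+t^2)\,,\qquad T=\{x_1>3\gamma(1+x_3^2)\}\,.
\]
Then $\overline T$ misses both $U$ and the axis. We run the proof of Theorem \ref{t:tube} for $T$ and $\overline K$, with $\varepsilon$ so small that
\begin{equation}\label{e:eps}
\varepsilon(t)\Big(1+\max_{|t'-t|\le1}|a'(t')|\Big)\le\frac14\,.
\end{equation}
Take $d=\min\{d_0,\kappa\dist(\cdot,\overline K)\}$ off the convex hull of $\overline K$. On the convex hull, take the minimum of this and $\kappa\dist((0,t),\partial U)$. Then $d$ is $\kappa$-Lipschitz with zero set $\overline K$. By (ii) and \eqref{e:Phi}, $|\Phi F(0,t)-(0,t)|\le d(t)$. Therefore
\begin{equation}\label{e:inU}
\Phi F(0,t)\in U\quad\text{for all $t$ in the convex hull of $K$.}
\end{equation}

We claim that every component of $M_j\cap U$ is a disk. Let $\Delta\subset\cH_j$ be a closed disk with $\Phi F_j(\partial\Delta)\subset U$. We must show that $\Phi F_j(\Delta)\subset U$.

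Suppose that $\Delta$ contains a point $(\xi_0,t)$ with $|\xi_0|\ge R(t)$, or one that $\Phi F_j$ maps to infinity. The ray $\{(\varrho\,\xi_0,t)\,|\,\varrho>1\}$ lies in $\cH_j$ and meets $\partial\Delta$, so we get a contradiction if the ray is mapped into $T$. In the first case this follows from the choice of $R$. In the second case, write $F_j(\varrho\,\xi_0,t)=(\xi_\varrho,t_\varrho)$. Then $\xi_1=-a(t_1)$, and (ii) gives $\re\xi_0\le-|\xi_0|/2$. By (ii) and \eqref{e:eps},
\[
|\xi_\varrho+a(t_\varrho)-(\varrho-1)\xi_0|\le\tfrac14(\varrho-1)|\xi_0|\,.
\]
So $\re(\xi_\varrho+a(t_\varrho))<0$ for $\varrho>1$. The horizontal component of $\Phi$ is $a-a^2/(a+\xi)$. Hence the image of the ray lies in $\{x_1>a(x_3)\}\subset T$.

Thus $\Phi F_j(\Delta)$ is a compact minimal surface in $\RR^3$. It lies in the convex hull of its boundary, and so in $U$. This proves the claim. The convex hull property passes to the limit, so every component of $M_J\cap U$ is a disk as well.

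Fix $t_0\in K$ and let $\Sigma_j$ be the component of $M_j\cap U$ containing $\Phi F_j(0,t_0)$, for large $j$. It is a minimal disk, properly embedded in $U$, and it satisfies (2). A subsequence converges off $\{0\}\times K$ to a lamination $\cL$ which is a union of leaves of the limit of $M_j\cap U$.

Let $t\in K$. By \eqref{e:inU}, $\Phi F_j(0,t)\in\Sigma_j$ for large $j$. The part of $\cH_j$ in a small cylinder $\{|\xi|<r,\ |x_3-t|<r\}$ is connected and is mapped into $U$. So $\Sigma_j$ and $M_j$ agree in a fixed ball about $(0,t)$ for large $j$. This gives (1), and it gives (3) since the punctured slices are connected.

Finally, let $J$ be as in (4), so that at least one of its endpoints lies in $K$. Near such an endpoint, $M_J$ is contained in $\cL$ and lies in one component of $M_J\cap U$. If both endpoints are in $K$, then \eqref{e:inU} shows that they give the same component. This component is the required disk $\Sigma_J$.
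\end{proof}

\begin{proof}
(of Corollary \ref{c:point}). If $U\ne\RR^3$, then $U$ lies in a half-space. Choose coordinates in which $p=0$ and the boundary of the half-space is not horizontal. Then $U$ contains no horizontal plane, and Theorem \ref{t:main} applies with $K=\{0\}$. If $U=\RR^3$, then by theorem 0.1 in \cite{CM2} the curvatures of a subsequence blow up along a whole curve.
\end{proof}

\begin{proof}
(of Corollary \ref{c:cyl}). Take $a$ to be a constant outside $\overline D$, and let $T$ be a thin cylinder about $\{a\}\times\RR$ whose closure misses $\overline D\times\RR$. Fix $r<\min\{1,|a|\}/100$ with $D_{4r}\subset D$, and run the proof of Theorem \ref{t:tube} with $\varepsilon\le r/20$ and $d_0\le r$. It suffices to show that $M_j\cap U$ and $M_J\cap U$ are disks. The argument is the same for both, so we give it for $M_j$.

Let $\pi:\cH_j\to\hC\setminus\{a\}$ be the horizontal component of $\Phi F_j$. Where $|\xi|\ge r$, $\cH_j$ has slope at most $1$, so $\pi$ is a local homeomorphism by (ii). Thus, over $D\setminus D_{3r/2}$, $M_j$ is locally a graph whose gradient is locally bounded independently of the height. By lifting paths, every point of $M_j\cap U$ can be joined to a point over $\overline{D_{3r/2}}$. All such points lie in the connected set $\Phi F_j(\cH_j\cap\{|\xi|\le2r\})\subset U$. So $M_j\cap U$ is connected.

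Let $\Delta\subset\cH_j$ be a closed disk with $\pi(\partial\Delta)\subset D$. The set $E=\hC\setminus D$ is connected because $D$ is simply connected. The set $\pi(\Delta)\cap E$ is compact, is open in $E$, and omits $a\in E$. So it is empty, and $\Phi F_j(\Delta)\subset U$. Hence $M_j\cap U$ is simply connected.
\end{proof}

\end{document}
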